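\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newtheorem*{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\vm}{\mathrm{VM}}

\title{Complete convergence for general voter model perturbations\\ in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

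\begin{abstract}
We prove a complete convergence theorem for voter model perturbations on $\Z^d$, $d\ge2$, that need not be cancellative, monotone or symmetric in the two types. The hypothesis is a stability condition on a single polynomial, computed from coalescing random walks at a finite time. The principal case is the plane, where the voter model has no nontrivial equilibria and earlier results required all three properties. Applications include the asymmetric planar Lotka--Volterra model and the planar $q$-voter model with an arbitrary neighborhood.

\smallskip\noindent
\emph{AMS subject classifications.} Primary 60K35; secondary 82C22.

\noindent
\emph{Key words.} Complete convergence theorem, voter model perturbation, Lotka--Volterra model, coalescing random walk, coupling.
\end{abstract}

\section{Introduction}

Conditions for coexistence in small perturbations of the voter model were found in \cite{CDP,CMP,CP07}. For systems with an annihilating dual, Cox and Perkins \cite{CP14,CP23} went on to identify the limit law from every initial state. Such a dual forces the dynamics to treat the two types alike. Our aim is to do without it, above all in two dimensions. We begin with the competition model of Neuhauser and Pacala \cite{NP}.

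Let $d\ge2$ and $|x|=\max_i|x_i|$. Fix a symmetric irreducible probability kernel $p$ on $\Z^d$ such that
\begin{equation}\label{pass}
p(0)=0,\qquad \sum_x x_ix_jp(x)=\sigma^2 1\{i=j\},\qquad p(x)\le Ce^{-c|x|}.
\end{equation}
For $\xi\in\{0,1\}^{\Z^d}$ put $f_i(x,\xi)=\sum_yp(y-x)1\{\xi(y)=i\}$. In the Lotka--Volterra model $\mathrm{LV}(\alpha_0,\alpha_1)$ a site in state $i$ flips at rate $f_{1-i}(f_i+\alpha_if_{1-i})$. The choice $\alpha_0=\alpha_1=1$ gives the voter model, whose rates we denote by $c_\vm(x,\xi)$.

In all the systems considered here the constant configurations $\zero$ and $\one$ are traps. Let $\beta_0(\xi)$ and $\beta_1(\xi)$ be the probabilities of reaching them from $\xi$, and let $\beta_\infty=1-\beta_0-\beta_1$.

\begin{defn}
\emph{Complete convergence} holds if there is a stationary law $\nu$ such that, for every $\xi_0$,
\begin{equation}\label{cct}
\xi_t\Rightarrow\beta_0(\xi_0)\delta_\zero+\beta_\infty(\xi_0)\nu+\beta_1(\xi_0)\delta_\one\qquad\text{as }t\to\infty .
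\end{equation}
It holds \emph{with coexistence} if, in addition, both types occupy infinitely many sites $\nu$-a.s.\ and $\beta_\infty(\xi_0)>0$ for all $\xi_0\ne\zero,\one$.
\end{defn}

\begin{thmA}[{\cite[Theorem 1.1]{CP14}; see also \cite{CP23}}]
If $d\ge2$ and $\alpha_0=\alpha_1<1$ is close enough to $1$, then complete convergence with coexistence holds for $\mathrm{LV}(\alpha_0,\alpha_1)$.
\end{thmA}

To leave the diagonal, start rate one coalescing $p$-walks at $0,e_1,e_2$, where $e_1,e_2$ are independent with law $p$. Let $q_3(t)$ be the probability that all three are distinct at time $t$. Let $q_2(t)$ be the probability that by time $t$ the last two have merged with each other but not with the first. Set
\[
A=2-\alpha_0-\alpha_1,\qquad t_\alpha=\frac{1-A}{A},\qquad
u_\alpha=\frac12+\frac{\alpha_0-\alpha_1}{A}\Bigl(\frac{q_2(t_\alpha)}{q_3(t_\alpha)}+\frac12\Bigr).
\]

\begin{thm}\label{thmLV}
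Let $d\ge2$ and $\rho>0$. There is an $\alpha_c<1$ such that the following hold for $\mathrm{LV}(\alpha_0,\alpha_1)$ whenever $\alpha_0,\alpha_1\in(\alpha_c,1)$.
\begin{enumerate}
\item[(i)] If $\rho\le u_\alpha\le1-\rho$, then complete convergence with coexistence holds, and $\nu$ is translation invariant with density within $\rho$ of $u_\alpha$.
\item[(ii)] If $u_\alpha\ge1+\rho$, then \eqref{cct} holds with $\nu=\delta_\one$. If $u_\alpha\le-\rho$, it holds with $\nu=\delta_\zero$.
\end{enumerate}
\end{thm}

For $d=2$ the ratio $q_2(t)/q_3(t)$ is of order $(\log t)^2$. Thus (i) applies on a thorn-shaped region around the diagonal, of the kind on which coexistence was proved in \cite{CMP}, and (ii) shows that the width of the thorn is asymptotically sharp. For $d\ge3$, part (i) is Conjecture~1 of \cite{CP14}.

Theorem~\ref{thmLV} follows from a general result. Let $Z^0=0$, and let $Z^1,\dots,Z^n$ be random points of $\Z^d$, with a fixed joint law, such that $P(\max_i|Z^i|>x)\le Ce^{-cx}$. A \emph{voter model perturbation} is a family of spin-flip systems, indexed by a set of values of $\eps>0$ accumulating at $0$, with rates
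\begin{equation}\label{rates}
c_\eps(x,\xi)=c_\vm(x,\xi)+\eps\, E\,g_\eps\bigl(\xi(x+Z^0),\dots,\xi(x+Z^n)\bigr).
\end{equation}
Here $g_\eps:\{0,1\}^{n+1}\to[0,1]$ vanishes at $(0,\dots,0)$ and $(1,\dots,1)$ and is otherwise arbitrary. The definitions in \cite{CDP,CP14,CP23} allow signed perturbations, but the negative part is bounded by a multiple of $\eps c_\vm$ and is removed by a linear change of time. So \eqref{rates} covers all of those families for which $\zero$ and $\one$ are traps.

The drift produced by the perturbation is $\eps h$, where
\[
h(x,\xi)=(1-2\xi(x))\,E\,g_\eps\bigl(\xi(x+Z^0),\dots,\xi(x+Z^n)\bigr).
\]
For $d\ge3$ one averages $h$ over the voter equilibria. These are trivial in the plane, so we stop the voter model at a finite time. Define
\[
F_\eps(u)=E\,h(0,\xi^\vm_{1/\eps}),\qquad \xi^\vm_0\text{ i.i.d.\ Bernoulli}(u).
\]
This is a polynomial of degree at most $n+1$ which vanishes at $0$ and $1$. Let $\|F_\eps\|$ be the maximum of $|F_\eps|$ on $[0,1]$.

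\begin{thm}\label{thmmain}
Let $d\ge2$. Suppose that a voter model perturbation satisfies, for some $K<\infty$,
\begin{equation}\label{H1}
\|F_\eps\|\ge(\log(1/\eps))^{-K}\quad\text{and}\quad F_\eps/\|F_\eps\|\to f\ \text{ as }\eps\to0 .
\end{equation}
Suppose also that
\begin{equation}\label{H2}
H(u)=\int_0^uf(v)\,dv\ \text{ has a unique maximizer $u^*$ on $[0,1]$, and }f'(u^*)<0 .
\end{equation}
Then complete convergence holds for all small $\eps$. If $0<u^*<1$, it holds with coexistence, $\nu$ is translation invariant, and the density of $\nu$ tends to $u^*$ as $\eps\to0$. If $u^*=0$ or $1$, then $\nu=\delta_\zero$ or $\delta_\one$, respectively.
\end{thm}

The proof gives a coupling under which two copies of the process that are never trapped eventually agree on a linearly growing region (Proposition~\ref{couple}). For cancellative systems, \eqref{H2} holds automatically with $u^*=1/2$. Theorem~\ref{thmmain} therefore contains the main theorem of \cite{CP14}, Theorem~1.2 there; see Remark~\ref{remcanc}.

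In the plane the hypotheses can be read off from the invasion rates $F_\eps'(0)$ and $F_\eps'(1)$ of the two types.

\begin{thm}\label{thmplane}
Let $d=2$, let $(Z^i)$ have finite support, and let $\rho>0$. Put $\lambda_i=(\log(1/\eps))^3F'_\eps(i)$ for $i=0,1$. The following hold for all small $\eps$, uniformly in $g_\eps$.
\begin{enumerate}
\item[(i)] If $\min(\lambda_0,\lambda_1)\ge\rho$, then complete convergence with coexistence holds.
\item[(ii)] If $\min(\lambda_0,\lambda_1)\le-\rho$ and $|\lambda_0-\lambda_1|\ge\rho$, then \eqref{cct} holds, with $\nu=\delta_\one$ if $\lambda_0>\lambda_1$ and $\nu=\delta_\zero$ otherwise.
\end{enumerate}
\end{thm}

\begin{example}[The $q$-voter model]
Let $p$ be uniform on a finite set $\cN$ and satisfy \eqref{pass}. In the $q$-voter model a site in state $i$ flips at rate $f_{1-i}^{\,q}$. Complete convergence for $q<1$ near $1$ was proved in \cite{CP23} when $|\cN|\le8$, the range in which the model was shown to be cancellative. The next result settles the planar case of Conjecture~1.4 of \cite{CP23}.
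\end{example}

\begin{thm}\label{thmq}
Let $d=2$. For every $\cN$ as above there is a $q_c<1$ such that complete convergence with coexistence holds for the $q$-voter model when $q_c<q<1$.
\end{thm}

\begin{rem}[Comparison with earlier work]
The closest result is Theorem~1.9 of \cite{CP23}. It gives complete convergence for planar finite range perturbations that are cancellative, monotone and have a positive drift $\Theta_3$. Those systems are symmetric, and for them $\lambda_0=\lambda_1\to\Theta_3$. Theorem~\ref{thmplane}(i) removes all the structural assumptions. For $d\ge3$, the parts of our results in which one type wins are close to the takeover theorems of \cite{CDP}.

Several of our tools have precedents. Block constructions based on a reaction-diffusion equation come from \cite{DN,CDP}. Comparison with the voter model over short time intervals is used in \cite{CP23}. Contraction near a stable fixed point was combined with oriented percolation to prove complete convergence for nonmonotone population models in \cite{BD,BCCGO}, and unfavorable sites along a space--time path are counted in \cite{BCD}. Changing one site at a time, as in Proposition~\ref{onestep}, is the path coupling idea of \cite{BuD}.
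\end{rem}

\begin{rem}
The results remain perturbative, and they do not reach the critical curves. In Theorem~\ref{thmLV} we have no conclusion when $u_\alpha$ is within $o(1)$ of $0$ or $1$. A tie between maximizers in \eqref{H2} is also excluded.
\end{rem}

Here is the plan of the proof. The natural time scale is $N=1/(\eps\|F_\eps\|)$. In the plane $\eps N\to\infty$, so the branching dual of \cite{CDP} has no limit on this scale, and the drift is the result of cancellations. Section~\ref{secloc} captures these by a total variation estimate for a signed measure on configurations of coalescing walks. The estimate controls both the mean drift and the influence of each site. In Section~\ref{seccoup} we use rare bursts of voter arrows to absorb the nonmonotone part of the perturbation. The resulting coupling reduces the expected number of disagreements wherever the local density is near $u^*$. Section~\ref{secperc} shows that such places fill most of a space--time cone. In Section~\ref{secmain} we weight each disagreement by the best path available to it, and deduce Theorem~\ref{thmmain}. Theorem~\ref{thmLV} is proved in Section~\ref{secLV}, and Theorems~\ref{thmplane} and~\ref{thmq} in Section~\ref{seclast}.

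\section{Local equilibrium: The mean drift over a short time}\label{secloc}

In Sections~\ref{secloc}--\ref{secmain} we assume \eqref{H1} and \eqref{H2}, with $K$ a positive integer and $\eps$ small. Constants $C,c$ do not depend on $\eps$, and $o(\cdot)$ terms are uniform in sites and configurations. Put
\[
\ell=\log(1/\eps),\quad b=\|F_\eps\|\le1,\quad N=\frac1{\eps b},\quad \vt=\frac1{\lceil\ell/b^2\rceil},\quad\tau=\vt N,\quad r=\frac{\vt}{\eps\ell}.
\]
Each of $r,\tau,N$ equals $1/\eps$ up to a bounded power of $\ell$, and
\begin{equation}\label{scales}
\vt\le1/\ell,\qquad \eps\tau\le b/\ell,\qquad(\eps\tau)^2\le\vt/\ell,\qquad\eps r=\vt/\ell,\qquad r/\tau=b/\ell .
\end{equation}

Since $f(0)=f(1)=0$, \eqref{H2} gives $f(u^*)=0$. Fix $\delta>0$ and $\kappa_0>0$ so small that
\begin{itemize}
\item $f'(u)\le-3\kappa_0$ for $u\in[0,1]$ with $|u-u^*|\le2\delta$;
\item $H(u)<H(u^*-\delta)$ for $0\le u<u^*-\delta$, and $H(u)<H(u^*+\delta)$ for $u^*+\delta<u\le1$;
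\item $I=[u^*-\delta,u^*+\delta]\cap[0,1]$ is contained in $(0,1)$ if $0<u^*<1$.
\end{itemize}

Let $S_t$ be the rate one $p$-walk and $p_t$ its law. We use the following standard bounds, for fixed $\lambda$ and all large $t,t'$:
\begin{gather}
\|p_t(\cdot-x)-p_{t'}(\cdot-x')\|_1\le C\frac{|x-x'|+|t-t'|^{1/2}}{(t\wedge t')^{1/2}},\label{grad}\\
p_t(x)\le Ct^{-d/2}e^{-c|x|/\sqrt t},\qquad E\exp\Bigl(\lambda\sup_{s\le t}|S_s|/\sqrt t\Bigr)\le C_\lambda .\label{tails}
\end{gather}
A \emph{kernel} is a function $k:\Z^d\to[0,\infty)$. Error kernels are taken to be even, which costs a factor $2$. The norm
\[
\|k\|_*=\sum_xk(x)e^{|x|/\sqrt N}
\]
is submultiplicative under convolution, and $\|p_t\|_*\le C$ for $t\le CN$. We call $k$ \emph{negligible} if $\|k\|_*=o(\vt)$. For $t\le\tau$, \eqref{tails} shows that the part of $\|p_t\|_*$ coming from $|x|>\sqrt N/2$ is at most $Ce^{-c\sqrt\ell}$, which is smaller than every power of $1/\ell$.

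The process has the usual graphical construction. At rate $p(e)$ an \emph{arrow} makes site $w$ copy site $w+e$. At rate $\eps$ a \emph{reaction} at $x$ samples $(Z^i)$, reads the sites $x+Z^i$, and flips $x$ with probability given by $g_\eps$. Following arrows backward from a space--time point gives its \emph{lineage}. If we also branch at reactions, we obtain a set $D^x_t$ of initial sites which determines $\xi_t(x)$. Comparison with a branching random walk gives, for $t\le\tau$,
\begin{equation}\label{brw}
P(y\in D_t^x)\le(p_t+p_t*\mu_t)(y-x),\qquad\|\mu_t\|_*\le C\eps t .
\end{equation}
Write $P_t$ and $V_t$ for the semigroups of the perturbed system and the voter model.

Let $\cK_t$ be the transition function of coalescing walks on finite subsets of $\Z^d$, and let $\xi_A=\prod_{x\in A}\xi(x)$. Expanding $(1-2y_0)g_\eps(y_0,\dots,y_n)$ in monomials gives $h(0,\xi)=\sum_Am_0(A)\xi_A$. The signed measure $m_0$ is a linear combination, with bounded coefficients, of the laws of the random sets $\{Z^i:i\in S\}$, $S\subset\{0,\dots,n\}$. Put $m_t=m_0\cK_t$ and $a_k(t)=m_t(\{A:|A|=k\})$. By voter duality \cite[Chapter V]{Lig},
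\begin{equation}\label{dual}
V_th(0,\xi)=\sum_Am_t(A)\xi_A,\qquad F_\eps(u)=\sum_{k\le n+1}a_ku^k,\quad\text{where }a_k=a_k(1/\eps).
\end{equation}
In particular $|a_k|\le Cb$. Let $\pi_t^k$ be the law of the set formed by $k$ independent samples from $p_t$, and put $\bar m_t=\sum_ka_k\pi^k_t$. Then
\[
\sum_A\bar m_t(A)\xi_A=F_\eps(p_t*\xi(0)).
\]

\begin{lem}\label{loceq}
In total variation norm, $\sup_{r\le t\le\tau}\|m_t-\bar m_t\|=o(b)$.
\end{lem}

\begin{proof}
Let $M=\ell^{2K+2}$, take $t\in[r(2M)^{-K-1},\tau]$, and put $t'=t/M$. Let $D(s)$ be the norm of the restriction of $m_s$ to sets with at least two points.

Consider the probability that two independent walks, with any starting points, meet during $[t'/2,2/\eps]$. The strong Markov property at the first such meeting bounds it by
\[
\int_{t'/2}^{4/\eps}\|p_{2s}\|_\infty\,ds\Big/\int_0^{2/\eps}p_{2s}(0)\,ds\le\frac{C\log\ell}{\ell}=:\theta .
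\]
Let $\mathrm{coll}(A)$ be the probability that some two of the independent walks started from $A$ meet by time $1/\eps$. Singletons remain singletons, and coalescing walks can be realized as a subset of independent ones. Starting from time $t'/2$, we therefore get
\begin{equation}\label{coll}
\sum_A|m_{t'}|(A)\,\mathrm{coll}(A)\le C\theta D(t'/2).
\end{equation}
Let $\tilde m$ be obtained from $m_{t'}$ by running independent walks for time $t-t'$. By \eqref{coll},
\[
\|m_t-\tilde m\|+\sum_k|a_k(t')-a_k|\le C\theta D(t'/2).
\]
Since $\sum_A|m_{t'}|(A)\sum_{x\in A}|x|\le C\sqrt{t'}$, \eqref{grad} gives
\[
\Bigl\|\tilde m-\sum_ka_k(t')\pi_t^k\Bigr\|\le CM^{-1/2}\le Cb/\ell .
\]
Hence
\begin{equation}\label{rec}
\|m_t-\bar m_t\|\le C\theta D(t/(2M))+Cb/\ell .
\end{equation}
As $\|\bar m_t\|\le Cb$, it follows that $D(t)\le Cb+C\theta D(t/(2M))$. Iterate this $K+1$ times and use $D\le C$. For $r/(2M)\le t\le\tau$ we obtain $D(t)\le Cb+(C\theta)^{K+1}\le Cb$. Substitution in \eqref{rec} completes the proof.
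\end{proof}

Let $\cT\xi(x)=E_\xi\,\xi_\tau(x)$. Let $\xi^{y,i}$ be $\xi$ with the value at $y$ set to $i$, and write $\nabla_y\varphi(\xi)=\varphi(\xi^{y,1})-\varphi(\xi^{y,0})$.

\begin{lem}\label{mean}
There is a negligible kernel $k$ such that, for all $\xi$, $x$ and $y$,
\begin{align}
\cT\xi(x)&=p_\tau*\xi(x)+\frac1N\int_r^\tau p_{\tau-s}*f(p_s*\xi)(x)\,ds+o(\vt),\label{meana}\\
\nabla_y\cT\xi(x)&\le p_\tau(y-x)+\frac1N\int_r^\tau\sum_zp_{\tau-s}(z-x)f'(p_s*\xi(z))p_s(y-z)\,ds+k(y-x).\label{meanb}
\end{align}
\end{lem}

\begin{proof}
Duhamel's formula gives
\[
\cT\xi(x)=p_\tau*\xi(x)+\eps\int_0^\tau\sum_zp_{\tau-s}(z-x)P_sh(z,\xi)\,ds .
\]
Run the perturbed system and the voter model with the same arrows. Their values at the sites $z+Z^i$ at time $s$ agree unless one of the $n+1$ lineages meets a reaction. Given the arrows, this has probability at most $(n+1)\eps s$. Both sets of values are determined by $\bigcup_iD_s^{z+Z^i}$. By \eqref{brw}, $|P_sh-V_sh|\le C\eps s$, and $|\nabla_y(P_sh-V_sh)(z,\xi)|$ is bounded by a kernel in $y-z$ of norm at most $C\eps s$. Also $|\nabla_yV_sh(z,\xi)|$ is bounded by a kernel of norm at most $C$. So replacing $P_s$ by $V_s$ and discarding $s<r$ costs $C(\eps\tau)^2+C\eps r=o(\vt)$ in both assertions, by \eqref{scales}.

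For $s\ge r$, Lemma~\ref{loceq} shows that $V_sh(z,\xi)-F_\eps(p_s*\xi(z))=o(b)$. Applying $\nabla_y$ to this difference gives at most $k_s(y-z)$, where $k_s(w)=\sum_{A\ni w}|m_s-\bar m_s|(A)$. This kernel has mass $o(b)$. It is bounded by the convolution of $p_s$ with a fixed measure having exponential tails. The tail estimate following \eqref{tails} then gives $\|k_s\|_*=o(b)$.

Finally, $F_\eps/b\to f$ in $C^1[0,1]$ because the degrees are bounded, and $\|p_s\|_\infty\to0$. Hence
\[
\nabla_yF_\eps(p_s*\xi(z))=b\,\bigl[f'(p_s*\xi(z))+o(1)\bigr]p_s(y-z).
\]
Both assertions follow, since $\eps b=1/N$ and $\eps\tau b=\vt$.
\end{proof}

\section{An almost monotone coupling}\label{seccoup}

For a monotone system, \eqref{meanb} bounds the probability that a disagreement at $y$ produces one at $x$. The next lemma lets us use it in the same way in general.

\begin{lem}\label{mono}
There are a random map $\Phi$ of $\{0,1\}^{\Z^d}$ into itself and a negligible kernel $k$ with the following properties. For each $\xi$, $\Phi\xi$ has law $P_\tau(\xi,\cdot)$. Almost surely each coordinate of $\Phi\xi$ depends on finitely many coordinates of $\xi$. For all $\xi$, $x$ and $y$,
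\[
P\bigl(\Phi\xi^{y,0}(x)>\Phi\xi^{y,1}(x)\bigr)\le k(y-x).
\]
\end{lem}

\begin{proof}
Let $R=(\log\ell)^2$. By irreducibility there is a set $B\supset\{x:|x|\le R\}$, with $|B|\le CR^d$, which is connected by steps $e$ having $p(e)\ge c$. Split $[0,\tau]$ into $m=\lceil\tau e^{\sqrt\ell}\rceil$ windows of length $t_*=\tau/m$. We construct a map for one window, and $\Phi$ will be the composition of $m$ independent copies.

\emph{Step 1: Packets.} Give each arrow that changes $w$ an independent label, uniform on $w-B$. The \emph{packet} $\omega_x$ consists of the reactions at $x$ and the arrows labeled $x$ in the window. The packets are independent. For $z=(z^0,\dots,z^n)$ with all $|z^i|\le R$, let $\gamma(z)$ be the probability that $\omega_x$ consists of a single reaction, with $(Z^i)=z$. Such a packet receives the \emph{mark} $z$. Note that $\sum_z\gamma(z)\le\eps t_*$.

For each $v\in B$, use a spanning tree to fix a list of $|B|-1$ arrows inside $x+B$ which copy the value at $x+v$ to all of $x+B$. Call $\omega_x$ a \emph{$v$-flood} if it consists of exactly this list, in order. The probability of this is at least
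\[
(ct_*/|B|^2)^{|B|}=\eps^{o(1)},
\]
which is much larger than $\eps$. Put $M=2^{n+1}$. Using an auxiliary uniform variable for each packet, we can choose disjoint events indexed by $(z,i)$, $0\le i\le n$, such that the event $(z,i)$ has probability $M\gamma(z)$ and implies that $\omega_x$ is a $z^i$-flood. On this event too the packet receives the mark $z$.

\emph{Step 2: A marked packet acts monotonically.} Condition on $\omega_x$ having mark $z$. Let $Y=(\xi(x+z^i))_{0\le i\le n}$, and let $j$ be the number of ones in $Y$. The packet performs the reaction, fills $x+B$ with ones, or fills $x+B$ with zeros, with probabilities proportional to
\[
1,\qquad Mj,\qquad M(n+1-j).
\]
For $Y'\in\{0,1\}^{n+1}$ define $\Psi_{Y'}$ as follows. It performs the reaction if $Y=Y'$, fills with ones if $Y\ge Y'$ and $Y\ne Y'$, and fills with zeros otherwise. This map preserves order, for each value of the coin used by the reaction.

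Giving each $\Psi_{Y'}$ weight one accounts for the weights $1$, $2^j-1$ and $2^{n+1}-2^j$. The total weight left over does not depend on $j$. The part of it that must go to filling with ones is $Mj-2^j+1$, which increases with $j$ from $0$ to this total. So the remainder is a mixture of the maps which fill with ones if $j\ge j_0$ and with zeros if $j<j_0$. Thus the transition kernel of the packet is realized by a random order-preserving map.

The \emph{support} of a marked packet $\omega_x$ is $x+B$. The support of any other packet is the set of sites that it reads or writes. Call a marked packet \emph{isolated} if its support meets no other support. Condition on all the marks and on the contents of the unmarked packets; this determines which packets are isolated. Replace each isolated packet by an independent order-preserving map as above, and leave the other packets unchanged. The law of the image of each fixed $\xi$ is unaffected.

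Call a packet \emph{faulty} if it is marked and not isolated, or if it is unmarked and contains a reaction. Only faulty packets can violate order.

\emph{Step 3: Clusters.} The \emph{cluster} of a site consists of the site and all the supports joined to it by a chain of overlapping supports. Let $|\omega|$ be the cardinality plus the diameter of the support of $\omega$. Exponential tails give
\[
\sum_xE\bigl[e^{c|\omega_x|};\,0\in\operatorname{supp}\omega_x\bigr]\le t_*e^{C|B|}.
\]
The supports are dominated by a Poisson process of finite sets with twice their intensity. Let $\Sigma$ be the sum of $|\omega|$ over the other packets in the cluster of $\omega_0$. Exploring this cluster one generation at a time gives
\begin{equation}\label{cluster}
E\bigl[e^{c\Sigma/2}\mid\omega_0\bigr]\le e^{\beta_*|\omega_0|},\qquad \beta_*=2t_*e^{C|B|}.
\end{equation}
Here $\beta_*$ is smaller than every power of $1/\ell$. In particular all clusters are finite.

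Let $k_1(y)$ be the probability that the cluster of $0$ contains both $y$ and a packet that is marked or has a reaction. Let $k_2(y)$ be the probability that it contains both $y$ and a faulty packet. By translation invariance, each $\|k_i\|_*$ is at most the expectation of
\[
(|\omega_0|+\Sigma)^2e^{(|\omega_0|+\Sigma)/\sqrt N}
\]
on the event that $\omega_0$ is of the relevant kind. An unmarked packet with a reaction has either a second operation or some $|Z^i|>R$. A marked packet that is not isolated has $\Sigma\ge1$. So \eqref{cluster} gives
\begin{equation}\label{k12}
\|k_1\|_*\le C\eps t_*|B|^2,\qquad\|k_2\|_*\le C\eps t_*|B|^3(e^{-cR}+\beta_*).
\end{equation}

\emph{Step 4: Conclusion.} If the cluster of $w$ has no marked packet and no reaction, the value at $w$ at the end of the window is copied from the end of its lineage. Otherwise it is determined by the initial values on the cluster. So the probability that it depends on $w'$ is at most $(p_{t_*}+k_1)(w'-w)$.

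Suppose that the order of $\Phi\xi^{y,0}$ and $\Phi\xi^{y,1}$ is reversed at $x$. Trace the reversal backward, one window at a time. As long as the current cluster has no faulty packet, we find a reversal at one of the sites on which the current value depends. There is no reversal at time $0$, so at some window the cluster has a faulty packet. From there a chain of disagreements leads back to $y$. By independence of the windows we may take
\[
k=m\,(p_{t_*}+k_1)^{*(m-1)}*k_2 .
\]
Expand the power and collect the factors $p_{t_*}$. By \eqref{scales} and \eqref{k12}, $m\|k_1\|_*\le C|B|^2/\ell\to0$. Therefore
\[
\|k\|_*\le Cm\|k_2\|_*(1+\|k_1\|_*)^m\le C|B|^3(e^{-cR}+\beta_*),
\]
which is smaller than every power of $1/\ell$.
\end{proof}

\begin{prop}\label{onestep}
There are a negligible kernel $k$ and a probability kernel $\bar p\le p_\tau+k$ with the following property. For any $\xi,\xi'$, with $\eta=|\xi-\xi'|$,
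\[
P(\Phi\xi(x)\ne\Phi\xi'(x))\le e^{C\vt}\,\bar p*\eta(x).
\]
If $p_r*\xi$ and $p_r*\xi'$ take values in $I$ at all sites within distance $2\sqrt N$ of $x$, then $e^{C\vt}$ may be replaced by $e^{-\kappa_0\vt}$.
\end{prop}

\begin{proof}
Take independent uniform variables $U_y$. For $\theta\in[0,1]$ let $\xi^\theta(y)$ equal $\xi'(y)$ if $U_y\le\theta$, and $\xi(y)$ otherwise. If $\Phi\xi(x)\ne\Phi\xi'(x)$, then $\Phi\xi^\theta(x)$ jumps at $\theta=U_y$ for some $y$ with $\eta(y)=1$. By Lemma~\ref{mono}, with $k'$ the kernel given there,
\[
P\bigl(\Phi\zeta^{y,0}(x)\ne\Phi\zeta^{y,1}(x)\bigr)\le\nabla_y\cT\zeta(x)+2k'(y-x)\qquad\text{for every }\zeta .
\]
Therefore
\[
P(\Phi\xi(x)\ne\Phi\xi'(x))\le\sum_y\eta(y)\int_0^1\bigl(E\,\nabla_y\cT\xi^\theta(x)+2k'(y-x)\bigr)\,d\theta .
\]
By \eqref{meanb}, the integrand is at most $((1+C\vt)p_\tau+k'')(y-x)$ with $k''$ negligible.

Now make the additional assumption, and let $|z-x|\le\sqrt N$ and $r\le s\le\tau$. Both $p_s*\xi(z)=p_{s-r}*(p_r*\xi)(z)$ and $p_s*\xi'(z)$ are within $o(1)$ of $I$. The mean of $p_s*\xi^\theta(z)$ lies between them, and its variance is at most $\|p_s\|_\infty=o(1)$. Hence $Ef'(p_s*\xi^\theta(z))\le-3\kappa_0+o(1)$. The remaining $z$ contribute a negligible kernel to \eqref{meanb}. So the integrand is at most $((1-2\kappa_0\vt)p_\tau+k'')(y-x)$, after enlarging $k''$. Take $k=2k''$, and let $\bar p$ be $p_\tau+k$ divided by its mass, which is $1+o(\vt)$.
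\end{proof}

\section{Comparison with oriented percolation}\label{secperc}

We first show that a patch of density near $u^*$ spreads under the limiting equation
\begin{equation}\label{pde}
\partial_tU=\tfrac{\sigma^2}2\Delta U+f(U).
\end{equation}
The subsolution below is that of Aronson and Weinberger \cite{AW}.

\begin{lem}\label{pdelem}
There are integers $L\ge2$ and $T\ge1$ with the following property. If $U$ solves \eqref{pde}, with measurable initial values in $[0,1]$ which lie in $I$ on $[-L,L]^d$, then $|U-u^*|\le\delta/2$ on $[T,\infty)\times[-4L,4L]^d$.
\end{lem}

\begin{proof}
Suppose $u^*>0$, and put $u_-=u^*-\delta$, so that $f(u_-)>0$. Solve
\[
\tfrac{\sigma^2}2\psi''+v\psi'+f(\psi)=0,\qquad\psi(0)=u_-,\qquad\psi'(0)=0 .
\]
If $v=0$, then $\frac{\sigma^2}4(\psi')^2=H(u_-)-H(\psi)$. By the choice of $\delta$, $\psi$ reaches $0$ at a finite point $s_0$, with $\psi'<0$ on $(0,s_0]$. The same is true for a small $v>0$. Extend $\psi$ by $u_-$ to the left of $0$ and by $0$ to the right of $s_0$.

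For $R_0\ge\sigma^2(d-1)/v$, the function $\psi(|x|_2-R_0-vt/2)$ is a subsolution of \eqref{pde}. Indeed, where it is not constant, the left side of \eqref{pde} minus the right side equals
\[
\psi'\cdot\Bigl(\frac v2-\frac{\sigma^2(d-1)}{2|x|_2}\Bigr)\le0,
\]
and the corner at $s_0$ is convex. If $u^*<1$, we argue in the same way with $1-U$.

Thus, for large $L$, $U$ takes values in $I$ on a ball whose radius grows linearly in time. In this ball $U-u^*$ solves a heat equation with killing rate at least $3\kappa_0$. By the Feynman--Kac formula, $U\to u^*$ uniformly on compact sets and uniformly in the initial values.
\end{proof}

Next we bound the noise in one step. Put $\varsigma=1/\ell$ if $d=2$, and $\varsigma=1$ if $d\ge3$. The small factor in the plane comes from clustering, and it is essential.

\begin{lem}\label{conc}
If $\phi:\Z^d\to\R$ is summable and $\|\phi\|_\infty\le\eps^{3/4}$, then for every $\xi$,
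\[
E_\xi\exp\Bigl(\sum_x\phi(x)(\xi_\tau(x)-\cT\xi(x))\Bigr)\le\exp\Bigl(C\varsigma\int_0^\tau\bigl\|p_s*|\phi|\bigr\|_2^2\,ds\Bigr).
\]
\end{lem}

\begin{proof}
Let $M_s$ be the conditional expectation of $\sum_x\phi(x)\xi_\tau(x)$ given the process up to time $s$. By \eqref{brw}, a flip at $(y,s)$ changes $M$ by at most a deterministic amount $\psi_s(y)$, where
\[
\|\psi_s\|_2\le C\bigl\|p_{\tau-s}*|\phi|\bigr\|_2,\qquad\|\psi_s\|_\infty\le C\eps^{3/4}.
\]
The exponential supermartingale of $2M$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
Ee^{M_\tau-M_0}\le\Bigl(E\exp\Bigl(4\int_0^\tau\sum_yc_\eps(y,\xi_s)\psi_s(y)^2\,ds\Bigr)\Bigr)^{1/2}.
\end{equation}
Since $c_\eps\le2$, this proves the lemma for $d\ge3$.

Let $d=2$ and $t_0=\eps^{-1/10}$. As $\|p_s*|\phi|\|_2$ is nonincreasing in $s$, the part of the integral with $s<t_0$ is at most $C(t_0/\tau)\int_0^\tau\|p_s*|\phi|\|_2^2\,ds$. This is small enough.

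For $s\ge t_0$, follow the lineages of $(y,s)$ and $(y+e,s)$ back for time $t_0$. Say that $e$ \emph{fails} if they do not merge, or if one of them meets a reaction or visits the complement of $y+[-t_0,t_0]^2$. Put $G_{y,s}=\sum_ep(e)1\{e\text{ fails}\}\in[0,1]$. Then $c_\eps(y,\xi_s)\le\eps+G_{y,s}$. The standard estimate for the return time of a planar walk gives $EG_{y,s}\le C/\ell$.

Split $\Z^2$ into $O(t_0^2)$ residue classes, within each of which the $G_{y,s}$ are independent for fixed $s$. Write $4\int_{t_0}^\tau\sum_y\psi_s(y)^2G_{y,s}\,ds$ as an average, over $s$ and over the classes, of sums $\sum_yw_yG_{y,s}$ over one class. Here $0\le w_y\le C\tau t_0^2\eps^{3/2}\le1$, so
\[
\log E\exp\sum_yw_yG_{y,s}\le2\sum_yw_yEG_{y,s}.
\]
By H\"older's inequality, the logarithm of the exponential moment of the average is at most $(C/\ell)\int_0^\tau\|\psi_s\|_2^2\,ds$. Insert this in \eqref{cs}.
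\end{proof}

Let $(X_j)_{j\ge0}$ be the Markov chain driven by independent copies of $\Phi$. It has the law of $(\xi_{j\tau})$. Put $J=T/\vt$, an integer, and let $\cF_m$ be generated by the initial data and the first $mJ$ maps. Define
\[
u_j=p_r*X_j,\qquad L_\eps=\lceil L\sqrt N\rceil,\qquad Q_z=\{x:|x-zL_\eps|\le L_\eps\}.
\]
A site $(z,m)\in\Z^d\times\Z_+$ is \emph{good} if $u_{mJ}\in I$ on $Q_z$. It is \emph{settled} if $u_j\in I$ on $Q_z$ for all $mJ\le j\le(m+1)J$. We call $m$ its level. The accumulated noise is
\[
W^m_j=\sum_{i=1}^jp_{(j-i)\tau+r}*\bigl(X_{mJ+i}-\cT X_{mJ+i-1}\bigr),\qquad1\le j\le2J .
\]
Given $\delta_1>0$ and an integer $L_1$, call $(z,m)$ \emph{closed} if $|W_j^m(x)|>\delta_1$ for some $j\le2J$ and some $x$ with $|x-zL_\eps|\le L_1L_\eps$. Otherwise call it \emph{open}.

\begin{lem}\label{block}
There are $\delta_1$ and $L_1$ such that, for small $\eps$, if $(z,m)$ is good and open, then $(z',m+1)$ is settled whenever $|z'-z|\le2$.
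\end{lem}

\begin{proof}
Take $(z,m)=(0,0)$. Summing \eqref{meana} gives, for $j\le2J$,
\begin{equation}\label{mild}
u_j=p_{j\tau}*u_0+\frac1N\sum_{i<j}\int_r^\tau p_{(j-i)\tau+r-s}*f(p_{s-r}*u_i)\,ds+W_j^0+o(1).
\end{equation}
If the lemma were false, there would be counterexamples along a sequence with $\eps\to0$, $\delta_1\to0$ and $L_1\to\infty$. Regard the terms of \eqref{mild} as step functions of $(j\vt,x/\sqrt N)$. Then $W^0\to0$ locally uniformly. By \eqref{grad}, the first two terms on the right are asymptotically equicontinuous on compact subsets of $(0,2T]\times\R^d$.

Along a subsequence, $u_0$ converges weak-$*$ to a function with values in $[0,1]$ which lies in $I$ on $[-L,L]^d$, and $u_j$ converges locally uniformly for positive times. By the local central limit theorem and \eqref{mild}, the limit is the mild solution of \eqref{pde} with this initial value. Lemma~\ref{pdelem} now shows that the sites in question are settled far along the sequence, a contradiction.
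\end{proof}

Fix these $\delta_1$ and $L_1$. The branching dual travels too fast for the closed sites to be treated as a field with bounded range of dependence. We prove a product bound directly.

\begin{lem}\label{peierls}
If $\cA$ is a finite set of sites at levels $\ge m_0$, then
\[
P(\text{all sites of $\cA$ are closed}\mid\cF_{m_0})\le e^{-c\sqrt\ell\,|\cA|}.
\]
\end{lem}

\begin{proof}
At the cost of a constant factor in $|\cA|$, assume that all levels in $\cA$ have the same parity and that all spatial coordinates are congruent modulo $2L_1+1$.

By \eqref{grad}, $|W_j^m(x)-W_j^m(x')|\le CJ|x-x'|/\sqrt r$. So at a closed site $v$ we have $\pm W^m_{j_v}(x_v)>\delta_1/2$ for some sign, some $j_v\le2J$, and some $x_v$ in a grid of mesh about $\sqrt r/(\ell J)$ in the box of $v$. There are at most $\ell^C$ choices for each $v$. Fix them, and let $\mathcal W$ be the sum of these signed quantities over $\cA$.

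Then $\sqrt\ell\,\mathcal W=\sum_i\sum_x\phi_i(x)(X_i-\cT X_{i-1})(x)$, where
\[
\phi_i=\sqrt\ell\,\sum_v\pm p_{t_{v,i}}(\cdot-x_v).
\]
The last sum is over those $v$, all at one level $m$, for which $mJ<i\le mJ+j_v$, and $t_{v,i}=(mJ+j_v-i)\tau+r$. The points $x_v$ in this sum are at mutual distances at least $\sqrt N$. Hence \eqref{tails} gives $\|\phi_i\|_\infty\le C\sqrt\ell/r\le\eps^{3/4}$ and, for $s\le\tau$,
\[
\bigl\|p_s*|\phi_i|\bigr\|_2^2\le\ell\sum_{v,v'}p_{t_{v,i}+t_{v',i}+2s}(x_v-x_{v'})\le C\ell\sum_v(t_{v,i}+s)^{-d/2}.
\]
Apply Lemma~\ref{conc} at each step. This gives
\[
E\bigl[e^{\sqrt\ell\,\mathcal W}\mid\cF_{m_0}\bigr]\le\exp\Bigl(C|\cA|\,\ell\varsigma\int_r^{3TN}t^{-d/2}\,dt\Bigr)\le\ell^{C|\cA|}.
\]
Markov's inequality and a sum over the choices give the bound $(\ell^Ce^{-\delta_1\sqrt\ell/2})^{|\cA|}$.
\end{proof}

An \emph{animal} is a finite nearest-neighbor connected subset of $\Z^d\times\Z_+$. It is \emph{$\theta$-heavy} if at least a fraction $\theta$ of its sites are closed. At most $C^k$ animals of size $k$ contain a given site. So Lemma~\ref{peierls} shows that, for each fixed $\theta>0$, there are $\gamma_\eps\to0$ such that
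\begin{equation}\label{heavy}
P\bigl(v\text{ lies in a $\theta$-heavy animal of size $\ge k$ within levels}\ge m_0\mid\cF_{m_0}\bigr)\le\gamma_\eps^k .
\end{equation}
Let $c_1=c_1(d)\in(0,1)$ be small. A good site $(z_0,m_0)$ is a \emph{source} if it lies in no $c_1$-heavy animal within levels $\ge m_0$. The next lemma is a version of the contour argument for oriented percolation \cite{Dur84}.

\begin{lem}\label{cone}
Let $v_0=(z_0,m_0)$ be a source, and let $v=(z,m)$ satisfy $m\ge m_0+2$ and $|z-z_0|\le m-m_0-1$. If $v$ is not settled, then it lies in a $c_1$-heavy animal.
\end{lem}

\begin{proof}
A source is open, so $(z_0,m_0+1)$ is good. Choose $m'\in\{m_0,m_0+1\}$ with $m-m'=2k$ even. Choose a path $z_0=y_0,\dots,y_{2k}=z$ with $|y_{i+1}-y_i|\le1$. Embed the square $\{0,\dots,k\}^2$ by
\[
(i,j)\mapsto\bigl(y_{i+j}+(i-j,0,\dots,0),\ m'+i+j\bigr).
\]
Let $G$ be the set of points reached from $(0,0)$ by north and east steps, each step starting at an open site. By Lemma~\ref{block}, $(k,k)\notin G$.

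The boundary of the component of $(k,k)$ in the complement of $G$ is a self-avoiding dual path. It runs from the left or top side of the square to the bottom or right side, with $G$ on its right. Let $s$ be its length. Each east or south step has a closed site on its right, and each site serves at most two such steps.

The coordinate $i-j$ is negative at the start of the path and positive at its end. So at least half of the steps go east or south, and there are at least $s/4$ closed sites along the path. For the same reason, the path starts within distance $s$ of $(0,0)$ or of $(k,k)$. Joining up the embedded points gives an animal of size at most $Cs$, within levels $\ge m_0$, which contains these closed sites and one of $v_0$ and $v$. It is $c_1$-heavy if $c_1\le1/(4C)$, and then it cannot contain $v_0$.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{secmain}

Drive two chains $X,X'$ by the same copies of $\Phi$, and put $\eta_m=|X_{mJ}-X'_{mJ}|$. Let $[x]$ be a point of $\Z^d$ nearest to $x/L_\eps$. Given an integer $L_2$, put $\chi_m(x)=0$ if every site $(z,m)$ with $|z-[x]|\le L_2$ is settled for both chains. Otherwise put $\chi_m(x)=1$.

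\begin{lem}\label{macro}
There are constants $\kappa>0$, $\lambda\in(0,1)$, $\Lambda>1$ and $L_2$, independent of $\eps$, and a kernel $\Gamma$, such that
\[
E\bigl[\Lambda^{-\chi_m(x)}\eta_{m+1}(x)\mid\cF_m\bigr]\le\Gamma*\eta_m(x),\qquad\sum_y\Gamma(y)e^{\kappa|y|/\sqrt N}\le\lambda^2 .
\]
\end{lem}

\begin{proof}
Take $m=0$ and fix the initial states. Let $(Y_j)$ be a random walk from $0$ with step law $\bar p$, and put $Y^*=\max_{j\le J}|Y_j|/\sqrt N$. Since $\bar p\le p_\tau+k$, \eqref{tails} gives
\begin{equation}\label{Ystar}
Ee^{Y^*}\le C(1+\|k\|_*)^J\le C .
\end{equation}
Iterating Proposition~\ref{onestep} gives $E\eta_1(x)\le e^{CT}E\eta_0(x+Y_J)$.

Now let $E_j$ be the event that both $p_r*X_i$ and $p_r*X_i'$ lie in $I$ on $\bigcup_{|z-[x]|\le L_2}Q_z$ for all $i<j$. Put $e_j(y)=P(X_j(y)\ne X_j'(y),\,E_j)$. The event $E_{j+1}$ is determined by the first $j$ steps and is contained in $E_j$. So Proposition~\ref{onestep} gives $e_{j+1}(y)\le e^{C\vt}\,\bar p*e_j(y)$ for all $y$. When $|y-x|\le(L_2-3)L_\eps$, it gives the same bound with the factor $e^{-\kappa_0\vt}$.

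Since $\{\chi_0(x)=0\}\subset E_J$, iteration shows that the first assertion holds with
\[
\Gamma(y)=E\Bigl[e^{-\kappa_0T}+e^{CT}1\{Y^*>L_2-3\}+e^{CT}\Lambda^{-1};\ Y_J=y\Bigr].
\]
By \eqref{Ystar} and Jensen's inequality, $Ee^{\kappa Y^*}\le C^\kappa$. Choose $\kappa\le1/2$ with $e^{-\kappa_0T}C^\kappa<1$, and then take $L_2$ and $\Lambda$ large.
\end{proof}

\begin{prop}\label{couple}
Let $\eps$ be small. Almost surely on the event that both chains have a source,
\[
X_{mJ}(x)=X'_{mJ}(x)\quad\text{for all }|x|\le mL_\eps/2\text{ and all large }m .
\]
\end{prop}

\begin{proof}
Fix $m$ and let $k=\lfloor c_2m\rfloor$, where the small constant $c_2$ is chosen below. Define weights by $w_{m-k}\equiv1$ and
\[
w_{i+1}(x)=\Lambda^{\chi_i(x)}\sup_y\,w_i(y)e^{-\kappa|x-y|/\sqrt N}.
\]
The supremum is $\cF_i$-measurable. Hence Lemma~\ref{macro} gives
\[
E\,\frac{\eta_{i+1}(x)}{w_{i+1}(x)}\le\sum_y\Gamma(y-x)e^{\kappa|x-y|/\sqrt N}\,E\,\frac{\eta_i(y)}{w_i(y)} .
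\]
It follows that $E[\eta_m(x)/w_m(x)]\le\lambda^{2k}$, and so
\[
P\bigl(\eta_m(x)=1,\ w_m(x)\le\lambda^{-k}\bigr)\le\lambda^k .
\]
This is summable over $m$ and $|x|\le mL_\eps/2$. By the Borel--Cantelli lemma, it remains to rule out $w_m(x)>\lambda^{-k}$ for such $x$ when $m$ is large.

If $w_m(x)>\lambda^{-k}$, there is a sequence $x_{m-k},\dots,x_m=x$ such that
\[
(\log\Lambda)\sum_i\chi_i(x_{i+1})-\frac\kappa{\sqrt N}\sum_i|x_{i+1}-x_i|>k\log(1/\lambda).
\]
Thus $\sum_i|x_{i+1}-x_i|\le Ck\sqrt N$, and $\chi_i(x_{i+1})=1$ for at least $ck$ values of $i$. The sites $(z,i)$ with $|z-[x_{i+1}]|\le L_2$ and $m-k\le i<m$ are therefore contained in an animal $\cA_0$ with $k\le|\cA_0|\le Ck$. Choose $c_2$ so that all these sites have $|z|\le3m/5$ and $i\ge4m/5$. For large $m$ they then lie in the cones of both sources.

For one of the two chains, at least $ck/2$ levels contain a site of $\cA_0$ which is not settled. By Lemma~\ref{cone}, each such site lies in a $c_1$-heavy animal. The levels occupied by each of these animals form an interval. By the Vitali covering lemma, we can select animals whose intervals are disjoint and contain at least $ck/6$ levels in all. The selected animals are disjoint, and their total size $s$ is at least $ck/6$.

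Their union with $\cA_0$ is an animal with at most $Ck+s$ sites, of which at least $c_1s$ are closed. So it is $c_3$-heavy, for a constant $c_3>0$ independent of $\eps$. It has size at least $k$ and contains $([x],m-1)$. By \eqref{heavy}, the probability that such an animal exists for some $|x|\le mL_\eps/2$ is at most $Cm^d\gamma_\eps^k$. This is summable in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We use \eqref{heavy} with $\theta=c_1$, and assume $\gamma_\eps<1/4$.

\emph{Step 1: A chain that is never trapped has a source.} Fix a periodic configuration $\zeta$ with density within $\delta/2$ of $u^*$. By \eqref{grad}, for small $\eps$ there is a finite set such that every $\xi$ which agrees with $\zeta$ on it has $p_r*\xi\in I$ on $Q_0$.

We use Lemma~3.4 of \cite{CP14}, which also holds for $d=2$ (Remark~6 there). It concerns $t>0$, distinct sites $y_0,y_1$, and disjoint finite sets $B_0,B_1$. It provides an event of positive probability in the graphical construction on which $\xi_t=i$ on $B_i$ for $i=0,1$, whenever $\xi_0(y_i)=i$ for $i=0,1$.

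Every $\xi\ne\zero,\one$ has two adjacent sites with different values in some box $Q_z$. Up to translation there are finitely many possibilities. So, starting from $\xi$, the site $(z,1)$ is good with probability at least $c(\eps)>0$. By \eqref{heavy}, it is then a source with conditional probability at least $1/2$. Thus
\[
P(\text{there is a source}\mid\cF_m)\ge c(\eps)/2\qquad\text{on }\{X_{mJ}\ne\zero,\one\}.
\]
By L\'evy's zero--one law, there is a source a.s.\ on the event $E$ that the chain is never trapped.

By Lemma~\ref{cone} and \eqref{heavy}, we also have, for $m\ge m_0+2$,
\begin{equation}\label{staygood}
P\bigl((z,m)\text{ is good}\mid\cF_{m_0}\bigr)\ge1-2\gamma_\eps\qquad\text{on }\{(z,m_0)\text{ is good}\}.
\end{equation}
If $0<u^*<1$, a trapped chain has no good sites. In that case \eqref{staygood} shows that $\beta_\infty(\xi)>0$ for all $\xi\ne\zero,\one$.

\emph{Step 2: Construction of $\nu$.} Suppose $0<u^*<1$. Start from $\zeta$, and take a limit point of the Ces\`aro averages of the laws of $X_{mJ}$. It is stationary for $P_{TN}$. By \eqref{staygood}, it gives mass at least $1-2\gamma_\eps$ to the closed set $G=\{\xi:p_r*\xi\in I\text{ on }Q_0\}$, which contains neither trap. Remove its atoms at the traps and normalize. We obtain a $P_{TN}$-stationary law $\nu$ with $\nu(\{\zero,\one\})=0$ and $\nu(G)\ge1-2\gamma_\eps$.

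If $u^*=0$ or $1$, let $\nu$ be the point mass at the corresponding trap; every site is then good and open. In all cases the chain started from $\nu$ has a source a.s.

\emph{Step 3: Convergence along multiples of $TN$.} Let $\varphi$ be a local function, and let $X'_0$ have law $\nu$. Proposition~\ref{couple} shows that $P_{mTN}\varphi(\xi)\to\nu(\varphi)$ whenever the chain from $\xi$ has a source a.s. This holds for $\nu$-a.e.\ $\xi$. By the Markov property of $X'$,
\[
E[\varphi(X'_{mJ});A]\to\nu(\varphi)P(A)
\]
for $A\in\bigcup_k\cF_k$, and hence by approximation for $A=E$. For arbitrary $X_0=\xi$, Step~1 and Proposition~\ref{couple} give $E[\varphi(X_{mJ})-\varphi(X'_{mJ});E]\to0$. This proves \eqref{cct} along the times $mTN$.

\emph{Step 4: Conclusion.} Suppose $0<u^*<1$. By Step~3, $\nu$ is the only $P_{TN}$-stationary law which does not charge the traps. The translates of $\nu$ have the same two properties. So do the laws $\nu P_s$, since the traps are absorbing. Hence $\nu$ is translation invariant and stationary in continuous time.

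A translation invariant law which does not charge the traps gives no mass to configurations with finitely many sites of either type. So coexistence holds. The density of $\nu$ equals $\int p_r*\xi(0)\,d\nu$, which is within $\delta+2\gamma_\eps$ of $u^*$, and $\delta$ can be taken arbitrarily small.

In all cases the limit law in \eqref{cct} is now stationary. For continuous $\varphi$ the family $\{P_s\varphi:0\le s\le TN\}$ is compact in the uniform norm. Convergence along the times $mTN$ therefore implies \eqref{cct}.
\end{proof}

\section{Proof of Theorem~\ref{thmLV}}\label{secLV}

Recall that $A=2-\alpha_0-\alpha_1$, and put $\theta_i=(1-\alpha_i)/A\in(0,1)$. A site in state $i$ flips at rate
\[
(1-A)f_{1-i}+A\,f_{1-i}(1-\theta_if_{1-i}).
\]
After division by $1-A$ this has the form \eqref{rates}, with $\eps=1/t_\alpha$, $n=2$, $(Z^1,Z^2)=(e_1,e_2)$ and
\[
g_\eps(i,y_1,y_2)=1\{y_1\ne i\}\bigl(1-\theta_i1\{y_2\ne i\}\bigr).
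\]
Thus $h=(f_1-\xi(0))-\theta_0(1-\xi(0))f_1^2+\theta_1\xi(0)f_0^2$ at the origin. The first term has mean zero under a translation invariant law. With $q_j=q_j(t_\alpha)$, duality gives
\[
F_\eps(u)=u(1-u)\bigl[\theta_1(q_2+(1-u)q_3)-\theta_0(q_2+uq_3)\bigr]=q_3\,u(1-u)(u_\alpha-u).
\]

For $d=2$ we use Proposition~1.3 of \cite{CMP}. It states that for $k\ge2$ distinct points $x_1,\dots,x_k$ there is a constant $K_k(x_1,\dots,x_k)\in(0,\infty)$ such that
\begin{equation}\label{noncoll}
P(\text{no two of the walks from $x_1,\dots,x_k$ meet by time $t$})\sim\frac{K_k(x_1,\dots,x_k)}{(\log t)^{\binom k2}} .
\end{equation}
Hence $q_3\ge c\ell^{-3}$. For $d\ge3$, transience gives $q_3\ge c$. In either case $\|F_\eps\|\ge c\ell^{-3}$.

If the theorem failed, it would fail along a sequence $\alpha\to(1,1)$, and we may assume that $u_\alpha$ converges in $[-\infty,\infty]$. In case (i), the limit $f$ is a positive multiple of $u(1-u)(u^*-u)$, where $u^*=\lim u_\alpha\in(0,1)$. If $u_\alpha\ge1+\rho$, then $f$ is a positive multiple of $u(1-u)(1-vu)$ with $0\le v<1$, and \eqref{H2} holds with $u^*=1$. The case $u_\alpha\le-\rho$ is symmetric. In each case Theorem~\ref{thmmain} gives a contradiction. \qed

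\section{Proofs of Theorems~\ref{thmplane} and~\ref{thmq}}\label{seclast}

\begin{proof}[Proof of Theorem~\ref{thmplane}]
By \eqref{dual} and \eqref{noncoll}, $a_3=O(\ell^{-3})$ and $a_k=O(\ell^{-6})$ for $k\ge4$. Since $F_\eps(0)=F_\eps(1)=0$, it follows that
\[
\ell^3F_\eps(u)=u(1-u)\bigl(\lambda_0(1-u)-\lambda_1u\bigr)+O(\ell^{-3}),\qquad|\lambda_0+\lambda_1|\le C .
\]
In both parts of the theorem, $\ell^3\|F_\eps\|$ is therefore comparable to $|\lambda_0|+|\lambda_1|\ge\rho$. As in Section~\ref{secLV}, it suffices to check \eqref{H2} for each subsequential limit. Such a limit has the form
\[
f(u)=u(1-u)\bigl(A_0(1-u)-A_1u\bigr).
\]

In (i), both $\lambda_i$ lie in $[\rho,C]$, so $A_0,A_1>0$. Then \eqref{H2} holds with $u^*=A_0/(A_0+A_1)$.

In (ii), suppose that $\lambda_0>\lambda_1$. Then $\lambda_1\le-\rho$, $|\lambda_0|\le C|\lambda_1|$, and
\[
\lambda_0-\lambda_1\ge\max(\rho,\,2|\lambda_1|-C)\ge c|\lambda_1| .
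\]
So $f'(1)=A_1<0$ and $A_0>A_1$. On $(0,1)$ the function $f$ is either positive, or first negative and then positive. Since $H(1)=(A_0-A_1)/12>0$, \eqref{H2} holds with $u^*=1$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmq}]
Put $\eps=1-q\le1/2$ and $\psi_\eps(w)=(w^q-w)/\eps$, which maps $[0,1]$ into $[0,1]$. The model has the form \eqref{rates}, where the $Z^i$ list the points of $\cN$ and $g_\eps$ is $\psi_\eps$ evaluated at the fraction of neighbors that disagree with the center.

Coalescence by time $1/\eps$ partitions $\cN\cup\{0\}$ into blocks. Let $w_1,\dots,w_j$ be the $p$-masses of the blocks which do not contain $0$. The terms of $F_\eps(u)$ that are linear in $u$ come from giving the value $1$ to exactly one block. Hence
\[
F_\eps'(0)=E\Bigl[\sum_{i=1}^j\psi_\eps(w_i)-\psi_\eps\Bigl(\sum_{i=1}^jw_i\Bigr)\Bigr].
\]
The bracket vanishes if $j\le1$. As $\eps\to0$, $\psi_\eps(w)$ converges to the strictly concave function $w\log(1/w)$, and there are only finitely many partitions. So the bracket is at least $c>0$ when $j\ge2$ and $\eps$ is small. By \eqref{noncoll}, $P(j\ge2)\ge c\ell^{-3}$. Symmetry between the types gives $F'_\eps(1)=F'_\eps(0)$, and Theorem~\ref{thmplane}(i) applies.
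\end{proof}

\begin{rem}\label{remcanc}
We check that Theorem~\ref{thmmain} contains Theorem~1.2 of \cite{CP14}. In a cancellative system with trap $\zero$, the drift of $2\xi(0)-1$ is
\[
k_0\Bigl(\sum_Aq_0(A)\prod_{x\in A}(2\xi(x)-1)-(2\xi(0)-1)\Bigr),
\]
where $k_0>0$ and $q_0$ is a probability on sets of odd size \cite[Lemma 2.1]{CP14}. Average this over the voter model at time $1/\eps$, and put $v=2u-1$. An odd number of the coalescing walks from $A$ carry an odd number of points of $A$. Therefore
\[
F_\eps(u)=\sum_{k\ge3,\ k\text{ odd}}c_k(v^k-v),\qquad c_k\ge0 .
\]
Every subsequential limit of $F_\eps/\|F_\eps\|$ has the same form, and so satisfies \eqref{H2} with $u^*=1/2$. Thus, in any dimension $d\ge2$, a cancellative perturbation needs only the lower bound in \eqref{H1}. In the setting of \cite[Theorem 1.2]{CP14}, where $d\ge3$, $F_\eps$ converges to a positive multiple of the reaction function defined there. That function is assumed to have positive derivative at $0$, so $\|F_\eps\|\ge c$.
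\end{rem}

\end{document}
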